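\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\oO}{O}
\DeclareMathOperator{\oU}{U}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfM}{\mathbf{M}}
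\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\wt}{\widetilde}
\newcommand{\cf}{\textit{cf.\ }}

\begin{document}

\title{Geometric construction of Heisenberg--Weil representations for symplectic-orthogonal pairs\\ and the Howe correspondence in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite field and every pair $(\Sp_{2n},\oO_{2m}^{\pm})$, we realize the Heisenberg--Weil representation in the \'etale cohomology of an explicit variety. We deduce an exact commutation formula between the Howe correspondence and Lusztig induction, with no condition on the field. As an application, we determine the Howe correspondence for all these pairs in characteristic two. In particular, it preserves unipotency and satisfies the formula of Aubert--Michel--Rouquier.
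\end{abstract}

\section{Introduction}
Let $V$ be a symplectic space of dimension $2n$ and $W$ a nondegenerate quadratic space of dimension $2m$ over a finite field $\bF_q$ of characteristic $p$. The Howe correspondence records how the Weil representation of $\Sp(V)\times\oO(W)$ breaks into irreducible representations. It is well understood for odd $q$. Srinivasan \cite{Sri} computed the uniform projection of the Weil character for large $q$, and Adams--Moy \cite{AM} deduced that unipotency is preserved. Aubert--Michel--Rouquier \cite{AMR} conjectured a formula for the unipotent part, which was proved by Pan \cite{PanU} and by Ma--Qiu--Zou \cite{MQZ}. For general representations, see \cite{PanL}, \cite{Kriz} and the survey \cite{Aub}. All these works assume $p\neq2$ for symplectic-orthogonal pairs.

For $p=2$, Blasco \cite{Bla} studied dual pairs in the pseudosymplectic group of Weil \cite{Weil} and the splitting of the metaplectic extension over them. To our knowledge, the correspondence itself has been worked out only for $m=1$ (\cf \cite[\S7]{GT}, \cite{IT}, \cite{Tsu}). Our starting point is the paper \cite{IT} of Imai--Tsushima. They realize the Heisenberg--Weil representation of a unitary group in the cohomology of the variety $z^q+z=\sum_i x_i^{q+1}$. The group $\oO_2^-$ is generated by $\oU_1$ and a Galois automorphism, and this lets them treat $(\Sp_{2n},\oO_2^-)$ geometrically for every $q$ and prove that unipotency is preserved for this pair.

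In this paper, we extend both the geometric construction and its application to all pairs $(\Sp_{2n},\oO_{2m}^{\pm})$. The group $\Sp(V)\times\oO(W)$ acts on an algebraic Heisenberg group $\bfH$ attached to $V\otimes W$, and $\bfH(\bF_q)\rtimes(\Sp(V)\times\oO(W))$ has a Heisenberg--Weil representation $\omega_{V,W}$ with a given non-trivial central character $\psi$ (Proposition \ref{prop:HW}). Let $F$ be the Frobenius map, and let $\sgn$ be the character of $\oO(W)$ with kernel $\SO(W)$. For $n\geq1$, let $Y$ be the variety of lines $[v]$ in $V\otimes\overline{\bF}_q$ with $\langle v,F^iv\rangle=0$ for $0<i<n$ and $\langle v,F^nv\rangle\neq0$. We put
\[
 X=\{([v],h)\in Y\times\bfH \mid h^{-1}F(h)\in v\otimes W_{\overline{\bF}_q}\}.
\]

\begin{thmA}
For every $q$ and every $i$, we have
\[
 \Hc^{i+2m}(X,\Ql)[\psi]\simeq\Hc^i(Y,\Ql)\otimes\omega_{V,W}\otimes\sgn
\]
as representations of $\bfH(\bF_q)\rtimes(\Sp(V)\times\oO(W))$. In particular,
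$\Hc^{2n+2m}(X,\Ql)[\psi]\simeq\omega_{V,W}\otimes\sgn$.
\end{thmA}

For $n=1$, the $2m$-dimensional variety of \cite{IT} is one fibre of $X\to Y$, up to a purely inseparable map. We prove a more general statement in Theorem \ref{thm:geom}, and use it to compute a Lusztig restriction of $\omega_{V,W}$.

We put $\Theta_{V,W}(\pi)=\Hom_{\Sp(V)}(\pi,\omega_{V,W})$. Every rational maximal torus of $\Sp(V)$ or $\SO(W)$ is a product of tori with groups of rational points $T_d^+=\mu_{q^d-1}$ or $T_d^-=\mu_{q^d+1}$. For a character $\theta$ of $T_d^{\pm}$, let $R_\theta$ denote Lusztig induction from $T_d^\pm\times\Sp(V_1)$ to $\Sp(V)$, or from $T_d^\pm\times\oO(W_1)$ to $\oO(W)$, with $\theta$ on the first factor. Let $\delta_\theta$ be $1$ if $\theta$ is trivial and $0$ otherwise.

\begin{thmB}
For every $q$ and every representation $\pi$ of $\Sp(V_1)$, we have
\[
 \Theta_{V,W}R_\theta(\pi)=
 \begin{cases}
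 \delta_\theta\Theta_{V_1,W}(\pi)+R_{\theta^{-1}}\Theta_{V_1,W_1}(\pi)&\text{for }T_d^+,\\
 \sgn\otimes\bigl(\delta_\theta\Theta_{V_1,W}(\pi)-R_{\theta^{-1}}\Theta_{V_1,W_1}(\pi)\bigr)&\text{for }T_d^-.
 \end{cases}
\]
The terms containing $W_1$ are omitted if $W_1$ does not exist.
\end{thmB}

The first case is a form of Kudla's computation of Jacquet modules \cite{Kud}. The second is the one which needs geometry, and it seems to be new for odd $q$ too. It involves no uniform projection and no lower bound on $q$, and it holds on both components of $\oO(W)$. From it we obtain the Howe correspondence.

\begin{thmC}
\begin{enumerate}
\item For every $q$, if $\pi\boxtimes\pi'$ is an irreducible constituent of $\omega_{V,W}$, then the semisimple parameters of $\pi$ and $\pi'$ have the same eigenvalues different from $1$. In particular, $\pi$ is unipotent if and only if $\pi'$ is.
\item For every $q$, the unipotent part of $\omega_{V,W}$ is given by the formula of Aubert--Michel--Rouquier (Theorem \ref{thm:unip}).
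\item For even $q$, every $\Theta_{V,W}(\pi)$ is given explicitly by the unipotent case and the Jordan decomposition (Theorem \ref{thm:full}). The representation $\omega_{V,W}$ of $\Sp(V)\times\oO(W)$ is multiplicity free.
\end{enumerate}
\end{thmC}

For odd $q$, the second assertion is the theorem of \cite{PanU} and \cite{MQZ}. Our proof is a positivity argument which does not see the parity of $q$. For even $q$, the assumption that $\dim W$ is even cannot be dropped (Remark \ref{rem:odd}).

In Section \ref{sec:HW}, we define $\omega_{V,W}$ and adapt two classical arguments to characteristic two. In Section \ref{sec:geom}, we prove Theorem A. In Section \ref{sec:Lus}, we prove Theorem B and the preservation of unipotency. Section \ref{sec:unip} treats unipotent representations, and Section \ref{sec:two} treats all representations in characteristic two.

\subsection*{Notation}
We put $\bF=\overline{\bF}_q$. Representations and cohomology have coefficients in $\Ql\simeq\mathbb{C}$, where $\ell\neq p$. We write $\Hc^*=\sum_i(-1)^i\Hc^i$, and $g$ acts on cohomology by $(g^{-1})^*$. We fix a non-trivial character $\psi$ of $\bF_q$ and write $[\psi]$ for isotypic parts. For a function $f$, the sheaf $\sL_\psi(f)$ is the $\psi$-part of the direct image of $\Ql$ from the covering $z^q-z=f$.

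The form of $V$ is $\langle\ ,\ \rangle$. The form of $W$ is $Q$, with nondegenerate polar form $B$. The type $\epsilon$ of $W$ is $1$ if $W$ is split (possibly zero) and $-1$ otherwise. We put $q_V=q^n$ and $q_W=\epsilon q^m$. The group $\SO(W)$ consists of the rational points of the identity component, so that $\sgn(g)=(-1)^{\dim W^g}$.

To treat the two spaces together, we write $\{M,M'\}=\{V,W\}$. Then $G(M)$ is the isometry group and $(\ ,\ )$ is $\langle\ ,\ \rangle$ or $B$. A subspace is isotropic if the form of $M$ vanishes on it; for $W$ this refers to $Q$. We put $\bfM=M\otimes\bF$ and $D=F-1$. Varieties are replaced by their perfections. This changes neither points nor cohomology, and it makes $F^{-1}$ a morphism. The perfection of a smooth variety is called smooth.

\section{Heisenberg--Weil representation}\label{sec:HW}
\subsection{Heisenberg group}
We choose a bilinear form $\beta$ on $W$ with $\beta(w,w)=Q(w)$, and put $c=\langle\ ,\ \rangle\otimes\beta$. Let $H=H(V,W)$ be the set $(V\otimes W)\times\bF_q$ with multiplication
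\[
 (\xi,z)(\xi',z')=(\xi+\xi',z+z'+c(\xi,\xi')).
\]
We put $\zeta(z)=(0,z)$ and $[v,w]=[w,v]=(v\otimes w,0)$. Then
\begin{equation}\label{eq:rel}
\begin{gathered}
 {}[av,w]=[v,aw],\qquad [v,w][v,w']=[v,w+w'],\\
 [v,w][v',w]=[v+v',w]\,\zeta(\langle v,v'\rangle Q(w)),\\
 [v,w][v',w']=[v',w'][v,w]\,\zeta(\langle v,v'\rangle B(w,w')).
\end{gathered}
\end{equation}
Together with the condition that $\zeta$ is a central homomorphism, these relations present $H$, since they bring any word to the form $\prod_i[v_i,w_i]\zeta(z)$ for a fixed basis $(v_i)$. Hence $H$ is independent of $\beta$, and $\Sp(V)\times\oO(W)$ acts on it by $[v,w]\mapsto[gv,g'w]$, fixing the centre. The action of $g\in\Sp(V)$ is $(\xi,z)\mapsto(g\xi,z)$. The same construction over $\bF$ gives an algebraic group $\bfH$ with $\bfH^F=H$.

For an isotropic subspace $E\subset M$, the elements $[e,u']$ with $e\in E$ and $u'\in M'$ generate a subgroup which maps isomorphically onto $E\otimes M'$. We denote it by $E\otimes M'$. Let $\rho$ be the irreducible representation of $H$ with central character $\psi$. Its dimension is $|V\otimes W|^{1/2}$.

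We claim no novelty for the existence of an extension of $\rho$ (\cf \cite{Bla}), but we need a precise normalization.

\begin{prop}\label{prop:HW}
There is a unique extension $\omega_{V,W}=\omega_{W,V}$ of $\rho$ to $H\rtimes(\Sp(V)\times\oO(W))$ such that
\begin{equation}\label{eq:tr}
 \Tr\omega_{V,W}(g)=q_{M'}^{\dim M^g}\qquad\text{for }M\in\{V,W\}\text{ and }g\in G(M).
\end{equation}
It is multiplicative: for $M=M_1\perp M_2$, it restricts to $\omega_{M_1,M'}\otimes\omega_{M_2,M'}$. Replacing $\psi$ by $\psi^{-1}$ replaces it by its dual.
\end{prop}
\begin{proof}
Two extensions differ by a character, and the numbers in \eqref{eq:tr} are non-zero. This gives the uniqueness and the last two assertions, also for each of the two factors separately.

We first extend $\rho$ to each factor. Suppose that $M=E\oplus E^*$ with $E,E^*$ isotropic. Then $\rho$ has a basis $(\phi\alpha_0)_{\phi\in E^*\otimes M'}$, where $\alpha_0$ is fixed by $E\otimes M'$. Letting $G(M')$ permute this basis, we obtain an extension with the required traces. This settles $\oO(W)$, and also $\Sp(V)$ when $W$ is split.

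By taking tensor products, it remains to treat $\Sp(V)$ for $W=\bF_{q^2}$ and $Q(w)=w^{q+1}$. Choose $t\in\bF_{q^2}$ with $t+t^q=1$, and take $\beta(w,w')=\Tr_{\bF_{q^2}/\bF_q}(tw^qw')$. Consider the unitary Heisenberg group of the skew-hermitian form $\langle v,v'\rangle w^qw'$, as in \cite[\S2.1]{IT}. The map $(\xi,a)\mapsto(\xi,\Tr_{\bF_{q^2}/\bF_q}(ta))$ identifies it with $H$, compatibly with $\Sp(V)$. The extension of \cite[Theorems 3.3 and 4.9.2]{Ger} has trace $(-q)^{\dim V^g}$ at $g\in\Sp(V)$, as required.

The commutator of the operators of $g\in\Sp(V)$ and $g'\in\oO(W)$ is a scalar, and it is multiplicative in $g$. It does not change if $V$ is replaced by $V\perp V_2$. Since $\Sp(V)$ is perfect for $n\geq3$, it is $1$.
\end{proof}

For a representation $\pi$ of $G(M)$, we put $\Theta_{M,M'}(\pi)=\Hom_{G(M)}(\pi,\omega_{M,M'})$, and we extend this linearly to class functions.

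\begin{rem}
For $(\Sp_{2n},\oO_2^-)$ we recover the representation of \cite[\S7]{IT}, in which the Frobenius element has trace $q^n$ by \cite[Lemma 7.1]{IT}. For odd $q$ we recover the usual Weil representation, with the twist used in \cite{MQZ}. This follows from the Schr\"odinger model for $\oO(W)$, and from multiplicativity and perfectness for $\Sp(V)$.
\end{rem}

\begin{rem}\label{rem:odd}
Suppose that $p=2$ and that $W$ is instead a nonsingular quadratic space of odd dimension. The radical of $B$ contains a vector $w$ with $Q(w)\neq0$, and all $[v,w]$ are central. In an $\Sp(V)$-invariant irreducible representation of $H$ containing $\psi$, the elements $[v,w]$ with $v\neq0$ act by one and the same scalar. By \eqref{eq:rel}, $\psi(\langle v,v'\rangle Q(w))$ is then constant on pairs of distinct non-zero vectors. So no such representation exists if $|V|>4$.
\end{rem}

\subsection{Parabolic subgroups}
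The arguments in the rest of this section follow Kudla \cite{Kud} and Rallis \cite{Ral} (\cf \cite[Chapitre 3]{MVW}). We include them because these references exclude characteristic two.

Let $M=(E\oplus E^*)\perp M_1$ with $E,E^*$ isotropic, and identify $M_1$ with $E^\perp/E$. Let $P_E\subset G(M)$ be the stabilizer of $E$. Let $N_E$ be the kernel of $P_E\to\GL(E)\times G(M_1)$, and let $N_E^0\subset N_E$ be the pointwise stabilizer of $E^\perp$. Then $N_E/N_E^0\simeq\Hom(E^*,M_1)$. We identify $\Hom(E,M')$ with $E^*\otimes M'\subset H$. For $\omega=\omega_{M,M'}$, the decomposition into eigenspaces of $E\otimes M'$ is
\begin{equation}\label{eq:mixed}
 \omega=\bigoplus_{\phi\in\Hom(E,M')}\phi\,\omega^{E\otimes M'}.
\end{equation}
Each summand is stable under $N_E$.

\begin{lem}\label{lem:par}
\begin{enumerate}
\item We have $\omega^{E\otimes M'}\simeq\omega_{M_1,M'}$, where $P_E$ acts through $G(M_1)$.
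\item The group $N_E^0$ acts on each summand of \eqref{eq:mixed} by a character. Two maps $\phi$ give the same character if and only if they pull back the form of $M'$ to the same form on $E$.
\item We have $\omega^{N_E}=\bigoplus_\phi\phi\,(\omega_{M_1,M'})^{M_1\otimes\phi(E)}$, where $\phi$ runs over the maps with isotropic image.
\end{enumerate}
\end{lem}
\begin{proof}
For $g\in N_E$ and $\alpha\in\omega^{E\otimes M'}$, we have $g\phi\alpha=\phi\,(\phi^{-1}\,{}^g\phi)\,g\alpha$. The group $N_E^0$ is generated by the maps $u\mapsto u+a(e,u)e$ if $M=V$, and by the maps $u\mapsto u+(e,u)e'-(e',u)e$ if $M=W$, where $e,e'\in E$. By \eqref{eq:rel}, for these generators $\phi^{-1}\,{}^g\phi$ is congruent modulo $E\otimes M'$ to
\begin{equation}\label{eq:centre}
 \zeta(\pm aQ(\phi e)),\quad\text{respectively}\quad\zeta(\pm\langle\phi e,\phi e'\rangle).
\end{equation}

We show the first assertion. If $M_1=0$, then $\omega^{E\otimes M'}$ is a line. An element of $\GL(E)$ or $G(M')$ acts trivially on it, because the number of $\phi$ which it fixes equals its trace \eqref{eq:tr}. By multiplicativity, the assertion holds in general for $\GL(E)\times G(M_1)$ in place of $P_E$, for every choice of $E^*$. By Schur's lemma, $N_E$ acts on $\omega^{E\otimes M'}$ by a character $\chi$, and we must show $\chi=1$.

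If $M=W$, use the basis of $\omega$ indexed by $W^n$ from the proof of Proposition \ref{prop:HW}. The sum of the basis vectors indexed by $E^n$ is fixed by $V\otimes E$ and by $N_E$, so $\chi=1$. If $M=V$, then by \eqref{eq:centre} a transvection $g\in N_E^0$ has trace
\[
 \chi(g)q^{2m(n-1)}\sum_{w\in W}\psi(\pm aQ(w))=\chi(g)q_W^{2n-1}.
\]
Hence $\chi(g)=1$. For $0\neq u\in M_1$ and $e\in E$, each of $u$ and $u+e$ lies in the complement $M_1$ for some choice of $E^*$. So the transvections along $u$ and $u+e$ with the same parameter act in the same way on $\omega^{E\otimes W}$. Their quotients generate $N_E/N_E^0$, and therefore $\chi=1$.

The second assertion now follows from \eqref{eq:centre}. In particular, only the $\phi$ with isotropic image contribute to $\omega^{N_E}$. Such a $\phi$ lies in the subgroup $M\otimes\phi(E)$, on which $G(M)$ acts linearly. As $g$ runs over $N_E$, the class of $\phi^{-1}\,{}^g\phi$ modulo $E\otimes\phi(E)$ runs over $M_1\otimes\phi(E)$. This gives the third assertion.
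\end{proof}

We put $\tau\rtimes\pi=\Ind_{P_E}^{G(M)}(\tau\boxtimes\pi)$. Let $d=\dim E$. For a character $\theta$ of $T_d^+=\bF_{q^d}^\times\subset\GL(E)$, we put $R_\theta(\pi)=R_{T_d^+}^{\GL(E)}(\theta)\rtimes\pi$.

\begin{prop}\label{prop:split}
Let $M_1'$ be obtained from $M'$ by removing $d$ hyperbolic planes. Then
\[
 \Theta_{M,M'}R_\theta(\pi)=\delta_\theta\Theta_{M_1,M'}(\pi)+R_{\theta^{-1}}\Theta_{M_1,M_1'}(\pi),
\]
where the last term is omitted if $M_1'$ does not exist.
\end{prop}
\begin{proof}
We apply Frobenius reciprocity and Lemma \ref{lem:par}. The part of $\omega^{N_E}$ where $\phi$ has rank $j$ is Harish-Chandra induced, from the stabilizers of $\Ker\phi$ in $\GL(E)$ and of $\phi(E)$ in $G(M')$, from the representation
\[
 1_{\GL_{d-j}(\bF_q)}\otimes\Ql[\GL_j(\bF_q)]\otimes\omega_{M_1,\phi(E)^\perp/\phi(E)}.
\]
All proper Harish-Chandra restrictions of $R_{T_d^+}^{\GL(E)}(\theta)$ vanish, and it contains the trivial representation $\delta_\theta$ times. So only $j=0$ and $j=d$ contribute, and they give the two terms.
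\end{proof}

\subsection{Cuspidal representations}
A representation $\sigma$ of $G(M)$ is cuspidal if $\sigma^{N_E}=0$ for all isotropic $E\neq0$.

\begin{lem}\label{lem:cusp}
Let $\sigma$ be irreducible and cuspidal. Then $\Theta_{M,M'}(\sigma)$ is zero or irreducible. As $M'$ runs over a Witt tower, the first non-zero $\Theta_{M,M'}(\sigma)$ is cuspidal and the later ones are not.
\end{lem}
\begin{proof}
Let $M^\square=M\perp M^-$, where $M^-$ is $M$ with the opposite form, and let $E\subset M^\square$ be the diagonal. The representation $\omega_{M^\square,M'}$ restricts to $\omega_{M,M'}\otimes\omega_{M,M'}^\vee$. Hence $\dim\End_{G(M')}\Theta_{M,M'}(\sigma)$ is the multiplicity of $\sigma\boxtimes\sigma^\vee$ in $I=(\omega_{M^\square,M'})^{G(M')}$.

Let $\alpha_0\neq0$ be fixed by $E\otimes M'$. We claim that $\alpha_0$ generates $I$ under $G(M^\square)$. The space $I$ is spanned by the sums of the $\phi\alpha_0$ over $G(M')$-orbits. By Witt's theorem, an orbit is determined by $\Ker\phi$ and the pulled back form. For $K\subset E$, the vector $\sum_{\phi(K)=0}\phi\alpha_0$ is fixed by $\Lambda\otimes M'$ for the maximal isotropic subspace $\Lambda=K\oplus(K^\perp\cap E^*)$. So it is a multiple of a translate of $\alpha_0$. Projecting it to the eigenspaces of $N_E^0$ and using descending induction on $K$, we obtain every orbit sum.

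Thus $I$ is a quotient of the permutation representation on the maximal isotropic subspaces $\Lambda\subset M^\square$. Those with $\Lambda\cap M\neq0$ are fixed by $N_{\Lambda\cap M}\subset G(M)$ and do not contribute to $\sigma$. The others are the graphs of the elements of $G(M)$, and they contribute $\sigma\boxtimes\sigma^\vee$ once. This proves the first assertion.

Let $E'\subset M'$ be isotropic, and apply Lemma \ref{lem:par} to it. The summand of $\omega^{N_{E'}}$ indexed by $\phi\neq0$ is fixed by $N_{\phi(E')}\subset G(M)$. Hence $\Theta_{M,M'}(\sigma)^{N_{E'}}=\Theta_{M,E'^\perp/E'}(\sigma)$, and the second assertion follows.
\end{proof}

\section{Geometric construction}\label{sec:geom}
\subsection{A family of varieties}
We fix $d\geq1$ and put $T=T_d^-=\mu_{q^d+1}$. For $v\in\bfM$, we write $v_i=F^iv$. Let
\[
 Y_M=\{v\in\bfM\mid \bF v\text{ is isotropic},\ (v,v_i)=0\text{ for }0<i<d,\ (v,v_d)=1\}.
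\]
For $v\in Y_M$, we have $(v_i,v_j)=0$ if $|i-j|<d$, and $(v_i,v_{i+d})=1$. So $v_{-d},\dots,v_{d-1}$ span a nondegenerate space of dimension $2d$. Let $\bfM_v$ be its orthogonal complement. The variety $Y_M$ is smooth and equidimensional, since the differentials $(\,\cdot\,,v_i)$ of its equations are independent. We put
\[
 A_v=\{u\in\bfM\mid Du\in\bF v\},\qquad M_v=A_v\cap v^\perp.
\]

\begin{lem}\label{lem:Mv}
The space $M_v$ is an $\bF_q$-structure on $\bfM_v$, on which the form takes values in $\bF_q$. If $M=W$, it has type $-\epsilon$.
\end{lem}
\begin{proof}
For $u\in A_v$ we have $(u,v_i)^q=(u,v_{i+1})$ for $-d\leq i\leq d-2$. Hence $M_v\subset\bfM_v$. The orthogonal complement of $v_{1-d},\dots,v_{d-1}$ equals both $\bfM_v\perp\bF v$ and $F\bfM_v\perp\bF v$. So there is a $q$-semilinear bijection $F'$ of $\bfM_v$ with $F'u\equiv Fu$ modulo $\bF v$. It raises the values of the form to the $q$-th power, and its fixed set is $M_v$. The first assertion follows from Lang's theorem.

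The type of a quadratic space is $(-1)^{\dim\Lambda/(\Lambda\cap F\Lambda)}$ for any maximal isotropic subspace $\Lambda$ over $\bF$. Take $\Lambda=\Lambda'+\sum_{i=-d}^{-1}\bF v_i$ with $\Lambda'\subset\bfM_v$. Then $F\Lambda=F'\Lambda'+\sum_{i=1-d}^{0}\bF v_i$, which gives the second assertion.
\end{proof}

In this section, $M_1$ denotes a space of the same kind as $M$ and of dimension $\dim M-2d$, of type $-\epsilon$ if $M=W$. If there is no such space, $Y_M$ is empty. Let $\wt{Y}_M$ be the variety of pairs $(v,\iota)$ with $v\in Y_M$ and $\iota\colon M_1\to M_v$ an isometry. It is an \'etale $G(M_1)$-torsor over $Y_M$. The group $\Gamma=G(M)\times T\times G(M_1)$ acts on it by
\[
 (g,t,g_1)(v,\iota)=(t^{-1}gv,\,g\iota g_1^{-1}).
\]
We define
\[
 X_{M,M'}=\{(v,\iota,h)\in\wt{Y}_M\times\bfH\mid h^{-1}F(h)\in v\otimes\bfM'\}.
\]
The group $\Gamma\times G(M')$ acts on it through its actions on $\wt{Y}_M$ and $\bfH$. The group $H$ acts by left translation. The group $H_1=H(M_1,M')$ acts by $h\mapsto h\,\iota(h_1)^{-1}$. Indeed, $\iota(H_1)$ centralizes $v\otimes\bfM'$ and is fixed by $F$ modulo this subgroup, by \eqref{eq:rel}. All these actions commute with $F^{2d}$.

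We put $\nu=\dim M'$. The projection $\mathrm{pr}\colon X_{M,M'}\to\wt{Y}_M$ is affine and smooth of relative dimension $\nu$, because the Lang map is finite \'etale.

\subsection{Cohomology of a fibre}
The fibre $X_v$ over $(v,\iota)$ is the covering
\begin{equation}\label{eq:AS}
 z^q-z=c(\xi,D\xi)
\end{equation}
of the group $A=\{\xi\mid D\xi\in v\otimes\bfM'\}=A_v\otimes_{\bF_q}M'$. The next lemma is of a known type (\cf \cite{Takeu}, \cite{IN}, \cite{Takay}).

\begin{lem}\label{lem:fibre}
We have $\Hc^i(X_v)[\psi]=0$ for $i\neq\nu$, and $\Hc^\nu(X_v)[\psi]\simeq\omega_{M,M'}\otimes\omega_{M_1,M'}^\vee$ as representations of $H\times H_1$. The space $\Hc^\nu(X_v)[\psi]\otimes\Hc^\nu(X_v)[\psi^{-1}]$ is pure of weight $2\nu$.
\end{lem}
\begin{proof}
Put $f(\xi)=c(\xi,D\xi)$, $N=v\otimes\bfM'$ and $\{\xi,\xi'\}=c(\xi,\xi')-c(\xi',\xi)$. The tensor product of the $\psi$-part and the $\psi^{-1}$-part of the cohomology is the cohomology of $\sL_\psi(f(\xi+\xi')-f(\xi))$ on $A\times A$. Since $c$ vanishes on $N\times N$, we have
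\[
 c(\xi,\xi')^q-c(\xi,\xi')=c(D\xi,\xi')+c(\xi,D\xi').
\]
So this sheaf is $\sL_\psi(f(\xi')+\{\xi',D\xi\})$.

The map $D\colon A\to N$ is a restriction of the Lang covering, and hence $D_*\Ql=\bigoplus_{e\in M\otimes M'}\sL_\psi(\{e,\cdot\})$. For fixed $\xi'$, the cohomology in the variable $\xi$ therefore lies in degree $2\nu$. It has one copy of $\Ql(-\nu)$ for each $e$ such that $\xi'+e$ belongs to $A\cap N^\perp=M_v\otimes M'$. Only finitely many $\xi'$ contribute. Thus the tensor product lies in degree $2\nu$, has weight $2\nu$, and has dimension $|M\otimes M'|\,|M_1\otimes M'|$.

Both factors vanish in degrees below $\nu$, as $A$ is smooth and affine. So both lie in degree $\nu$. The centre of $H_1$ acts on the $\psi$-part by $\psi^{-1}$. By the Stone--von Neumann theorem, each factor has dimension at least $(|M\otimes M'|\,|M_1\otimes M'|)^{1/2}$. Hence equality holds, and the factors are irreducible.
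\end{proof}

\subsection{Coordinates in the symplectic case}
Let $\bfH_1$ be the algebraic Heisenberg group of $(V_1,W)$. For $a=(a_0,\dots,a_{d-1})\in\bA^d$ and $x\in\bfW$, we put
\begin{gather*}
 \Phi_a(x)=B(x,F^dx)-a_0Q(x)-\sum_{0<i<d}a_iB(x,F^ix),\\
 Z=\{(a,b,x,h_1)\in\bA^d\times\bfV_1\times\bfW\times\bfH_1\mid [b,x]F(h_1)=h_1\zeta(\Phi_a(x))\}.
\end{gather*}
The group $\Sp(V_1)\times\oO(W)$ acts on $Z$ naturally, $H_1$ acts by right translation, and the centre of $H$ acts by $h_1\mapsto h_1\zeta(z)$. We let $t\in T$ act by $(a_i,b,x)\mapsto(t^{1+q^i}a_i,tb,t^{-1}x)$.

\begin{lem}\label{lem:coord}
There is an $\Sp(V)$-torsor $\wt{Y}_V\to\bA^d\times\bfV_1$ such that $X_{V,W}$ is the pull-back of $Z$. The map $X_{V,W}\to Z$ is compatible with the above actions.
\end{lem}
\begin{proof}
Let $(v,\iota)\in\wt{Y}_V$. Put $e_i=v_i$ for $0\leq i<d$, and let $f_0,\dots,f_{d-1}$ be the basis of $\sum_{i=-d}^{-1}\bF v_i$ with $\langle e_i,f_j\rangle=\delta_{ij}$. Then $f_{d-1}=-v_{-1}$. We extend $\iota$ linearly to $\bfV_1$. Taking pairings with the frame $(e_i,f_i,\iota)$ and its image under $F$, we find unique $a$ and $b$ such that
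\begin{equation}\label{eq:frame}
\begin{gathered}
 Fe_{i-1}=e_i,\qquad Ff_{i-1}=f_i+a_ie_0\qquad(0<i<d),\\
 Fe_{d-1}=f_0+\sum_{0\leq i<d}a_ie_i+\iota b,\qquad Ff_{d-1}=-e_0,\\
 F\iota u=\iota u+\langle b,u\rangle e_0\qquad(u\in V_1).
\end{gathered}
\end{equation}
Conversely, for any $(a,b)$ the right hand sides form a symplectic frame again. By Lang's theorem, the symplectic frames satisfying \eqref{eq:frame} form an $\Sp(V)$-torsor over $\bA^d\times\bfV_1$. Each of them comes from the point $(e_0,\iota)$, since descending induction on $i$ shows $f_i\in\sum_{j=i-d}^{-1}\bF\,F^je_0$.

We write $h=(\xi,z)$ as $\prod_i[f_i,x_i]\prod_i[e_i,y_i]\,\iota(h_1)$ with $h_1=(\xi_1,z_1)$, and put $x=x_0$. Then $z=z_1-s$ with $s=\sum_i\beta(x_i,y_i)$. By \eqref{eq:frame}, the condition $D\xi\in e_0\otimes\bfW$ is equivalent to
\[
 x_i=F^ix,\quad y_i=Fy_{i-1}+a_ix\quad(0<i<d),\qquad Fy_{d-1}=x,\qquad \xi_1=F\xi_1+b\otimes x.
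\]
So $x$ determines all $x_i$ and $y_i$. Under these conditions $D\xi=e_0\otimes w$, where
\[
 w=\sum_{0\leq i<d}a_iF^ix-F^dx-y_0+\langle b,F\xi_1\rangle
\]
and the last term is the contraction with $b$. Equation \eqref{eq:AS} reads $z^q-z=-\beta(x,w)$. We also have
\[
 s^q-s=\beta(F^dx,x)-\sum_{0<i<d}a_i\beta(F^ix,x)-\beta(x,y_0).
\]
Adding these, we see that \eqref{eq:AS} is equivalent to $z_1^q-z_1=\Phi_a(x)-c(b\otimes x,F\xi_1)$. Together with the condition on $\xi_1$, this is the equation of $Z$. The actions are read off from the factorization of $h$.
\end{proof}

\subsection{Cohomology of the total space}
Let $\kappa$ be the character of $G(M')$ which is $\sgn$ if $M'=W$ and trivial if $M'=V$.

\begin{thm}\label{thm:geom}
For every $i$, we have an isomorphism
\[
 \Hc^{i+\nu}(X_{M,M'})[\psi]\simeq\Hc^i(\wt{Y}_M)\otimes\omega_{M,M'}\otimes\omega_{M_1,M'}^\vee\otimes\kappa
\]
of representations of $(H\times H_1)\rtimes(\Gamma\times G(M'))$.
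\end{thm}
\begin{proof}
By Lemma \ref{lem:fibre}, the $\psi$-part of $R\mathrm{pr}_!\Ql$ is a sheaf $\sF$ placed in degree $\nu$, and its stalks have constant dimension. It is lisse by an argument of Katz \cite{Katz}, which we recall. Since $\mathrm{pr}$ is affine, $\sF[\dim\wt{Y}_M]$ lies in ${}^pD^{\geq0}$ \cite[Corollaire 4.1.2]{BBD}. Hence $\sF$ has no non-zero subsheaf with nowhere dense support, and it embeds in $j_*j^*\sF$ for a dense open immersion $j$ with $j^*\sF$ lisse. The constancy of the dimension then forces $j^*\sF$ to be unramified and the embedding to be an isomorphism.

By Schur's lemma, $\sF=\sK\otimes\omega_{M,M'}\otimes\omega_{M_1,M'}^\vee$ for a lisse sheaf $\sK$ of rank one, which is defined over $\bF_{q^{2d}}$ and equivariant under $\Gamma\times G(M')$. It suffices to show that $\sK$ is trivial as a $\Gamma$-equivariant sheaf and that $G(M')$ acts on it by $\kappa$.

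\smallskip\noindent
\emph{The action of $\Gamma$.}
Let $\gamma\in\Gamma$, let $r>0$ be a multiple of $2d$, and let $(v,\iota)$ be fixed by $\sigma=\gamma F^r$. We claim that $\sigma^*$ acts on the stalk of $\sK$ by $q^{r\nu/2}$. For $\xi\in A^\sigma=A_v^\sigma\otimes M'$, the map $\sigma$ translates the fibre of $X_v$ over $\xi$ by some $a(\xi)\in\bF_q$. By the trace formula, the trace of $\sigma^*$ on the stalk of $\sF$ is $S=\sum_\xi\psi(-a(\xi))$. We show that $S$ is a power of $q_{M'}$ independent of $\psi$. Below, $\mathrm{tr}$ is the trace from $\bF_{q^r}$ to $\bF_q$.

Let $M=V$. The form $\varphi(u,u')=\mathrm{tr}\langle u,Du'\rangle$ on $A_v^\sigma$ is symmetric, because
\[
 \langle u,Du'\rangle-\langle u',Du\rangle=\langle u,u'\rangle^q-\langle u,u'\rangle.
\]
By \eqref{eq:AS}, $a(\xi)=(\varphi\otimes\beta)(\xi,\xi)$. The form $\varphi$ is an orthogonal sum of lines with the zero form, nondegenerate lines, and planes with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. These contribute to $S$ the factors $q_W^2$, $q_W$ and $q_W^2$ respectively.

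Let $M=W$. Take a symplectic basis $(e_i,f_i)$ of $V$, and write $h=\prod_i[f_i,x_i]\prod_i[e_i,y_i]\zeta(z')$ with $x_i,y_i\in A_v$. The coordinate $z'=z+\sum_i\beta(x_i,y_i)$ is invariant under $\oO(W)$, and \eqref{eq:AS} becomes $z'^q-z'=\sum_iB(y_i,Dx_i)$. Hence
\[
 S=\Bigl(\sum_{x,y\in A_v^\sigma}\psi(-\mathrm{tr}\,B(y,Dx))\Bigr)^n,
\]
and the inner sum is a power of $q$ independent of $\psi$.

By \eqref{eq:tr}, $\sigma^*$ therefore acts on the stalk of $\sK$ by $q_{M'}^j$, with the same integer $j$ for $\psi$ and $\psi^{-1}$. The last assertion of Lemma \ref{lem:fibre} gives $q_{M'}^j=q_{M'}^r=q^{r\nu/2}$, as claimed.

Taking $\gamma=1$, we see from the Chebotarev density theorem that $\sK(\nu/2)$ is trivial over $\bF_{q^{2d}}$. If $\gamma$ stabilizes a connected component of $\wt{Y}_M$, then $\gamma F^r$ has a fixed point on it for a suitable $r$, by the Lang--Weil estimate. So $\gamma$ acts trivially on the sections of $\sK$ over that component. Hence $\sK$ is $\Gamma$-equivariantly trivial.

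\smallskip\noindent
\emph{The action of $G(M')$.}
This group acts on each stalk of $\sK$ by a character. If $M'=V$, the character does not change when $V$ is replaced by $V\perp V_2$, by the K\"unneth formula and multiplicativity. So it is trivial by perfectness.

Let $M'=W$. The character is locally constant on $\wt{Y}_V$ and invariant under $\Sp(V)$. By Lemma \ref{lem:coord} it is constant, and we compute it at $(a,b)=(0,0)$. There the stalk of $\sF$ is
\[
 \Hc^{2m}\bigl(\bfW,\sL_\psi(B(x,F^dx))\bigr)\otimes\omega_{V_1,W}\otimes\omega_{V_1,W}^\vee
\]
as a representation of $\oO(W)$. The form $B(F^dx,x')$ is hermitian on $W\otimes\bF_{q^{2d}}$, and $B(x,F^dx)=\sum_ix_i^{q^d+1}$ in an orthonormal basis. After rescaling $x$, the first factor is thus the representation of $\oU_{2m}(\bF_{q^d})\supset\oO(W)$ computed in \cite[Theorem 2.5 and Lemma 2.2]{IT}. By that theorem, $g\in\oO(W)$ has trace $(-q^d)^{\dim W^g}$ on it. Comparing with \eqref{eq:tr}, we find that the character is $\sgn$.
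\end{proof}

\begin{proof}[Proof of Theorem A]
Take $M=V$ and $d=n$. Then $Y=\wt{Y}_V/T$ and $X=X_{V,W}/T$, and we take $T$-invariants in Theorem \ref{thm:geom}. The variety $Y$ is the Deligne--Lusztig variety of a Coxeter element (\cf Lemma \ref{lem:DL}), which is irreducible of dimension $n$ by \cite[Proposition 4.8]{LusCox}. This gives the last assertion.
\end{proof}

\begin{rem}
For odd $q$, the construction with $M=V$ and $d=n$ also works when $\dim W$ is odd, if $\omega_{V,W}$ denotes the usual Heisenberg--Weil representation. The sheaf $\sK$ is defined as before, and $\sK^{\otimes2}$ is the sheaf attached to $W\perp W$. So $\sK$ descends to a sheaf of order at most two on $\bA^n$, which is trivial. Hence $\Hc^{i+\dim W}(X_{V,W})[\psi]\simeq\Hc^i(Y_V)\otimes\omega_{V,W}$ for $H\rtimes\Sp(V)$. For $\dim W=1$, this is close to the local systems of Katz--Tiep \cite{KT}.
\end{rem}

\section{Lusztig induction}\label{sec:Lus}
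\subsection{Relation with Deligne--Lusztig varieties}
Let $\mathbf{G}=G(\bfM)$. Let $\mathbf{L}\bfU$ be a Levi decomposition of the stabilizer of an isotropic flag, with $\mathbf{L}$ stable under $F$. Lusztig induction is defined by
\[
 R_{\mathbf{L},\bfU}(\pi)=(\Hc^*(Y_\bfU)\otimes\pi)^{\mathbf{L}^F},\qquad Y_\bfU=\{g\bfU\in\mathbf{G}/\bfU\mid g\bfU\cap F(g\bfU)\neq\emptyset\}
\]
(see \cite{LusFin}, and \cite[\S2]{DM94} for disconnected groups). It is transitive. For $M=W$, the variety $Y_\bfU$ is induced from the corresponding variety for $\SO(W)$. Hence $R_{\mathbf{L},\bfU}$ commutes with twisting by $\sgn$ and with induction from the identity components. It also commutes with restriction to the identity components if $\mathbf{L}$ is disconnected. These three statements hold in each cohomological degree.

Write $M=M_0\perp M_1$, where $M_0=\bF_{q^{2d}}$ carries a form invariant under $T=\mu_{q^d+1}$. Let $v^0\in\bfM_0$ be a vector on which each $t\in T$ acts by the scalar $t$, rescaled so that $v^0\in Y_M$. Let $\mathbf{T}$ be the maximal torus of $G(\bfM_0)$ with eigenvectors $v_i^0$, so that $\mathbf{T}^F=T$. We take $\mathbf{L}=\mathbf{T}\times G(\bfM_1)$ and the flag spanned successively by $v_0^0,\dots,v_{d-1}^0$.

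\begin{lem}\label{lem:DL}
There is a bijective $\Gamma$-equivariant morphism $\wt{Y}_M\to Y_\bfU$. In particular, $\Hc^*(\wt{Y}_M)=\Hc^*(Y_\bfU)$.
\end{lem}
\begin{proof}
A point of $\mathbf{G}/\bfU$ is an isotropic flag $E_1\subset\dots\subset E_d$, with generators of the successive quotients and an isometry $\bfM_1\to E_d^\perp/E_d$. We send $(v,\iota)$ to the point given by $v_0,\dots,v_{d-1}$ and $\iota$. This map is injective. By Witt's theorem, there is $g\in\mathbf{G}$ with $gv_i^0=v_i$ for $0\leq i\leq d$ and $gu=F\iota u$ for $u\in M_1$. Both $g$ and $F^{-1}(g)$ represent the image of $(v,\iota)$, which therefore lies in $Y_\bfU$.

Conversely, suppose that $g$ and $g'=F^{-1}(g)$ represent the same point, and put $v=gv^0$. From $gv_{i+1}^0=F(g'v_i^0)$ we obtain inductively $gv_i^0\in v_i+\sum_{0<j<i}\bF v_j$ for $0\leq i\leq d$. So $v\in Y_M$, and $v$ gives the right flag and generators. For $u\in M_1$ we have $D(g'u)=gu-g'u\in E_d$. Since $DE_{d-1}+\bF v=E_d$, the vector $g'u$ is congruent modulo $E_d$ to an element of $M_v$, which is unique. This defines $\iota$.
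\end{proof}

For a character $\theta$ of $T_d^-$, we put $R_\theta(\pi)=R_{\mathbf{L},\bfU}(\theta\boxtimes\pi)$.

\subsection{Commutation formula}
The stratification in the next proof extends the one in \cite[\S4.2]{IT}.

\begin{thm}\label{thm:res}
As virtual representations of $T\times\Sp(V_1)\times\oO(W)$, we have
\[
 \sgn\otimes\bigl(\Hc^*(\wt{Y}_V)\otimes\omega_{V,W}\bigr)^{\Sp(V)}
 =\omega_{V_1,W}-\bigl(\Hc^*(\wt{Y}_W)\otimes\omega_{V_1,W_1}\bigr)^{\oO(W_1)},
\]
where the last term is omitted if $W_1$ does not exist.
\end{thm}
\begin{proof}
For a variety $Z'$ with actions of the same groups as $Z$, we put
\[
 [Z']=\Hom_{H_1}\bigl(\omega_{V_1,W}^\vee,\Hc^*(Z')[\psi]\bigr).
\]
By Lemma \ref{lem:coord} and Theorem \ref{thm:geom}, the left hand side is $[Z]$.

If $b$, $x$ and $\xi_1$ are fixed, the remaining equation of $Z$ is an Artin--Schreier equation whose right hand side is an affine function of $a$. The $\psi$-part of the cohomology of this fibre vanishes unless the function is constant, that is, unless
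\begin{equation}\label{eq:iso}
 Q(x)=0,\qquad B(x,F^ix)=0\quad(0<i<d).
\end{equation}
The locus \eqref{eq:iso} in $Z$ is $\bA^d\times Z'$, where $Z'$ is defined by \eqref{eq:iso} and $[b,x]F(h_1)=h_1\zeta(B(x,F^dx))$. So $[Z]=[Z']$. We divide $Z'$ into three parts.

The part where $x=0$ is $\bfV_1\times H_1$. Since $\Ql[H_1][\psi]=\End(\omega_{V_1,W})$, it contributes $\omega_{V_1,W}$.

On the part where $x\neq0$ and $B(x,F^dx)=0$, the group $\mathbb{G}_{\mathrm{m}}$ acts freely by $(b,x)\mapsto(s^{-1}b,sx)$, commuting with all the other actions. So this part contributes zero.

For the part where $B(x,F^dx)\neq0$, we put
\begin{align*}
 C&=\{(s,z)\in\mathbb{G}_{\mathrm{m}}\times\bA^1\mid z^q-z=s^{q^d+1}\},\\
 X'&=\{(x,h_1)\in Y_W\times\bfH_1\mid F(h_1)h_1^{-1}\in\bfV_1\otimes x\}.
\end{align*}
On this part, $b$ is determined by $x$ and $h_1$. The map $(s,z,x,h_1)\mapsto(sx,h_1\zeta(z))$ identifies it with the quotient of $C\times X'$ by a free action of $\mu_{q^d+1}\times\bF_q$. By \cite[Sommes trig., Proposition 4.2]{Del}, $\Hc^*(C)[\psi]$ is minus the regular representation of $\mu_{q^d+1}$. So this part contributes $-[X']$.

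The map $h_1\mapsto h_1^{-1}$ identifies $X'$ with $X_{W,V_1}/\oO(W_1)$. It turns right translations into left translations and $\psi$ into $\psi^{-1}$. Theorem \ref{thm:geom} for $(M,M')=(W,V_1)$ and $\psi^{-1}$ gives
\[
 \Hc^*(X')[\psi]=\omega_{V_1,W}^\vee\otimes\bigl(\Hc^*(\wt{Y}_W)\otimes\omega_{V_1,W_1}\bigr)^{\oO(W_1)},
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
The case of $T_d^+$ is Proposition \ref{prop:split}. For $T_d^-$, apply $\Hom_{T\times\Sp(V_1)}(\theta\boxtimes\pi,\,\cdot\,)$ to Theorem \ref{thm:res} and use Lemma \ref{lem:DL}. Note that $\Hc^*(\wt{Y}_V)$ is self-dual, since its character takes integer values.
\end{proof}

\subsection{Lusztig series}
Let $\pi$ be an irreducible representation of $G(M)$. An irreducible constituent of its restriction to the identity component has a semisimple parameter in $\SO_{2n+1}$ or $\SO_{2m}$. Let $\sfs(\pi)$ be the multiset of its eigenvalues different from $1$. We call $\pi$ unipotent if $\sfs(\pi)$ is empty.

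A character $\theta$ of $T_d^\pm$ has in the same way a multiset $\sfs(\theta)=\sfs(\theta^{-1})$, which is empty if $\theta=1$ and has $2d$ elements otherwise. Lusztig induction respects Lusztig series \cite[Corollary 6]{LusFin}. So every constituent of $R_\theta(\pi)$ has the multiset $\sfs(\theta)\sqcup\sfs(\pi)$.

\begin{cor}\label{cor:series}
If $\pi\boxtimes\pi'$ is an irreducible constituent of $\omega_{V,W}$, then $\sfs(\pi)=\sfs(\pi')$.
\end{cor}
\begin{proof}
Let $\Pi$ be the part of the regular representation of $\Sp(V)$ whose constituents have the multiset $\sfs(\pi)$. The regular character is uniform \cite[Proposition 7.5]{DL}. Hence $\Pi$ is a linear combination of Deligne--Lusztig characters $R_{\theta_1}\cdots R_{\theta_r}(1)$ with $\bigsqcup_i\sfs(\theta_i)=\sfs(\pi)$. By repeated use of Theorem B, every constituent of $\Theta_{V,W}(\Pi)$ has the multiset $\sfs(\pi)$. As $\Pi$ is an actual representation containing $\pi$, one of them is $\pi'$.
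\end{proof}

\section{Unipotent representations}\label{sec:unip}
\subsection{Parametrization}
We use the following facts, which hold for every $q$. They come from \cite[Theorem 8.2]{LusCl} and the comparison theorem \cite[Theorem 5.9]{HL}. The passage from $\SO(W)$ to $\oO(W)$ is by Clifford theory and does not depend on $p$ (\cf \cite[\S3]{AMR}).

The group $\Sp_{2n}(\bF_q)$ has an irreducible cuspidal unipotent representation if and only if $n=k(k+1)$ for some $k\geq0$. It is then unique, and we call it $\sigma_k$. The group $\oO^\epsilon_{2m}(\bF_q)$ has one if and only if $m=k^2$ and $\epsilon=(-1)^k$. There is one for $k=0$, and there are two for $k>0$, exchanged by $\sgn$.

Every irreducible unipotent representation occurs in $1\rtimes\dots\rtimes1\rtimes\sigma$ for a unique such $\sigma$, where $1$ is the trivial character of $\GL_1(\bF_q)$. With $l$ factors $1$, the relative Weyl group is of type $B_l$, and the constituents $\sigma(\lambda,\mu)$ are indexed by the bipartitions of $l$. We represent $\sigma(\lambda,\mu)$ by the product of Schur functions $s_\lambda(\sfx)s_\mu(\sfy)$, and write $x_d,y_d$ for the power sums in $\sfx,\sfy$. Then the operator $R_1$ for $T_d^+$ is multiplication by $x_d+y_d$.

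This property is unaffected by exchanging $\lambda$ and $\mu$. We normalize the labels so that $\sigma((1),\emptyset)$ has smaller dimension than $\sigma(\emptyset,(1))$. The dimensions are equal only for $\oO_2^+$, where we let $\sigma((1),\emptyset)$ be $\sgn$.

\subsection{Cuspidal unipotent representations}
We call irreducible cuspidal unipotent representations $\sigma$ of $\Sp(V)$ and $\sigma'$ of $\oO(W)$ \emph{partners} if $\sigma\boxtimes\sigma'$ occurs in $\omega_{V,W}$. Its multiplicity is then one by Lemma \ref{lem:cusp}. Let $M^+$ be the sum of $M$ and a hyperbolic plane. For large odd $q$, the first assertion below is due to Adams--Moy \cite{AM}.

\begin{lem}\label{lem:partner}
\begin{enumerate}
\item The irreducible cuspidal unipotent representations of the groups $\oO(W)$ can be listed as $\sigma'_j$ $(j\in\mathbb{Z})$, with $m=j^2$, so that the partners of $\sigma_k$ are exactly $\sigma'_{-k}$ and $\sigma'_{k+1}$.
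\item Let $\sigma$ and $\sigma'=\sigma'_j$ be partners on $V$ and $W$. If $j\leq0$, then
\[
 \Theta_{W,V^+}(\sigma')=\sigma((1),\emptyset),\qquad\Theta_{V,W^+}(\sigma)=\sigma'(\emptyset,(1)).
\]
If $j>0$, the same holds with the two entries of each bipartition exchanged.
\end{enumerate}
\end{lem}
\begin{proof}
For an irreducible representation $\pi$ of $G(M)$, the polynomial
\[
 P_\pi(t)=|G(M)|^{-1}\sum_{g\in G(M)}\Tr\pi(g^{-1})\,t^{\dim M^g}
\]
has degree $\dim M$. By \eqref{eq:tr}, $\dim\Theta_{M,M'}(\pi)=P_\pi(q_{M'})$. In particular $\pi$ occurs in every Witt tower. By Lemma \ref{lem:cusp} and Corollary \ref{cor:series}, every irreducible cuspidal unipotent representation has exactly one partner in each tower.

Let the partners of $\sigma_k$ belong to $\oO^+_{2m_+}$ and $\oO^-_{2m_-}$. Then $P_{\sigma_k}$ vanishes at $q^i$ for $0\leq i<m_+$ and at $-q^i$ for $1\leq i<m_-$. Hence
\[
 m_++m_-\leq2k(k+1)+1=k^2+(k+1)^2.
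\]
By induction on $k$, all the orthogonal cuspidal unipotent representations with $m<k^2$ are partners of $\sigma_0,\dots,\sigma_{k-1}$. So $m_\pm$ are distinct squares not less than $k^2$, and $\{m_+,m_-\}=\{k^2,(k+1)^2\}$. This proves the first assertion, and $\sigma'_{-j}=\sigma'_j\otimes\sgn$.

Put $\Pi_{a,b}(t)=\prod_{0\leq i<a}(t-q^i)\prod_{0\leq i<b}(t+q^i)$. The partner $\sigma$ of $\sigma'_j$ has $n=j(j-1)$, and its other partner is $\sigma'_{1-j}$. Also $P_{\sigma'_{-j}}(t)=P_{\sigma'_j}(-t)$. So we know all the roots, and up to constants
\[
 P_{\sigma'}(t)=\Pi_{j(j-1),\,j(j+1)}(t),\qquad (t+1)P_\sigma(t)=\Pi_{j^2,\,(j-1)^2}(\epsilon t).
\]
A telescoping product gives
\[
 \frac{\Pi_{a,b}(q^{a+1})}{\Pi_{a,b}(q^a)}=\frac{q^{2a+2}-1}{(q-1)(1+q^{a-b+1})}.
\]
We have $P_{\sigma'}(q^n)=\dim\sigma$ and $P_\sigma(\epsilon q^m)=\dim\sigma'$. The numbers of isotropic lines in $V^+$ and $W^+$ are $(q^{2n+2}-1)/(q-1)$ and $(q^{m+1}-\epsilon)(q^m+\epsilon)/(q-1)$. It follows that
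\[
 \dim\Theta_{W,V^+}(\sigma')=\frac{\dim(1\rtimes\sigma)}{1+q^{1-2j}},\qquad
 \dim\Theta_{V,W^+}(\sigma)=\frac{\dim(1\rtimes\sigma')}{1+q^{2j}}.
\]
By Lemma \ref{lem:cusp} and Proposition \ref{prop:split}, these two representations are irreducible constituents of $1\rtimes\sigma$ and $1\rtimes\sigma'$. The dimensions identify them, except for $\Theta_{V,W^+}(\sigma)$ when $j=0$, which is the trivial character.
\end{proof}

\begin{rem}
The second coefficient of $P_{\sigma'_j}$ distinguishes $\sigma'_j$ from $\sigma'_{-j}$ intrinsically: the sum of the character values of $\sigma'_j$ over all reflections has the sign of $j$.
\end{rem}

\subsection{The formula of Aubert--Michel--Rouquier}
For partitions, we write $\lambda\succeq\mu$ if $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$.

\begin{thm}\label{thm:unip}
For every $q$, the multiplicity of $\sigma_k(\lambda,\mu)\boxtimes\sigma'_j(\lambda',\mu')$ in $\omega_{V,W}$ is one if
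\[
 j=-k,\ \lambda\succeq\lambda',\ \mu'\succeq\mu\qquad\text{or}\qquad j=k+1,\ \lambda'\succeq\lambda,\ \mu\succeq\mu',
\]
and it is zero otherwise.
\end{thm}
\begin{proof}
Fix $\sigma=\sigma_k$ and $\sigma'=\sigma'_j$. Let $\Omega$ be the sum of the $s_\lambda(\sfx)s_\mu(\sfy)s_{\lambda'}(\sfx')s_{\mu'}(\sfy')$ weighted by the multiplicities. Let $\Omega_{l,l'}$ be its part of degree $l$ in $(\sfx,\sfy)$ and $l'$ in $(\sfx',\sfy')$. The adjoint of multiplication by $x_d+y_d$ is $\partial_d=d(\partial/\partial x_d+\partial/\partial y_d)$, and we define $\partial'_d$ likewise. Proposition \ref{prop:split}, applied in both directions, says
\begin{equation}\label{eq:diff}
 \partial_d\Omega=(1+x'_d+y'_d)\Omega,\qquad\partial'_d\Omega=(1+x_d+y_d)\Omega.
\end{equation}
A non-zero Schur positive element of positive degree is not killed by both $\partial_1$ and $\partial'_1$. So $\Omega=0$ if $\Omega_{0,0}=0$, that is, if $\sigma$ and $\sigma'$ are not partners.

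Suppose that they are partners, on $V$ and $W$. We treat $j=-k$; for $j=k+1$, exchange $\sfx$ with $\sfy$ and $\sfx'$ with $\sfy'$ throughout. By the formulas of Cauchy and Pieri, we must show that $\Omega$ equals
\[
 \Omega^0=\exp\sum_{d\geq1}\frac{x_dx'_d+y_dy'_d+x_d+y'_d}{d}.
\]
This series also satisfies \eqref{eq:diff}. By Lemma \ref{lem:partner}, $\Omega_{l,l'}=\Omega^0_{l,l'}$ for $l+l'\leq1$. We proceed by induction on $l+l'\geq2$. By \eqref{eq:diff}, the difference $\Delta=\Omega_{l,l'}-\Omega^0_{l,l'}$ is killed by all $\partial_d$ and $\partial'_d$. So it is a polynomial in the $y_d-x_d$ and $x'_d-y'_d$. In plethystic notation,
\[
 \Delta=\sum_{|\lambda|=l,\ |\mu|=l'}c_{\lambda\mu}\,s_\lambda(\sfy-\sfx)\,s_\mu(\sfx'-\sfy').
\]
Setting $\sfx=\sfy'=0$ turns $\Omega^0$ into $1$. Since $\Omega$ is Schur positive, $c_{\lambda\mu}\geq0$.

Suppose that $(l,l')\neq(1,1)$ and $l\geq1$. The part of $\Omega^0$ of degree one in $\sfx$ and zero in $\sfy'$ is $x_1+x_1x'_1$, which has no term of bidegree $(l,l')$. The corresponding part of $\Omega_{l,l'}$ is therefore that of $\Delta$, namely
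\[
 -x_1\sum c_{\lambda\mu}\,s_{\lambda/(1)}(\sfy)\,s_\mu(\sfx').
\]
Its positivity forces all $c_{\lambda\mu}=0$. If $l=0$, we argue in the same way with the part of degree zero in $\sfx$ and one in $\sfy'$.

Finally let $(l,l')=(1,1)$. Then $\Omega_{1,1}=x_1x'_1+y_1y'_1+x_1y'_1+c(y_1-x_1)(x'_1-y'_1)$ with $c\in\{0,1\}$. It suffices to show that $y_1y'_1$ occurs.

Write $V^+=(\bF_qe\oplus\bF_qf)\perp V$, and put $E=\bF_qe$ and $\omega=\omega_{V^+,W^+}$. Let $\pi'=\Theta_{V,W^+}(\sigma)$, which is represented by $y'_1$. Let $\mathcal{M}$ be the $\sigma\boxtimes\pi'$-isotypic part of $\omega^{\GL(E)N_E}$. Let $w\in\Sp(V^+)$ be the identity on $V$, with $we=f$ and $wf=-e$. Applying $w$ and then averaging over $N_E$ defines an endomorphism $\mathcal{T}$ of $\mathcal{M}$. Only the two constituents of $1\rtimes\sigma$ contribute to $\mathcal{M}$, and each copy of them contributes one copy of $\sigma$. If $y_1y'_1$ did not occur, only one of the two would contribute, and $\mathcal{T}$ would be a scalar.

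Let $\bF_qx\subset W^+$ be an isotropic line. By Lemma \ref{lem:par}, the $V\otimes x$-invariants of $\omega^{E\otimes W^+}=\omega_{V,W^+}$ form $\omega_{V,W}$. So they contain a $\sigma$-isotypic vector $\alpha\neq0$, which lies in $\mathcal{M}$. By multiplicativity, $w\alpha$ is a non-zero multiple of $\sum_\phi\phi\alpha$, where $\phi$ runs over $f\otimes W^+$. For $\phi(e)=x$, the vector $\phi\alpha$ is fixed by $N_E$ by Lemma \ref{lem:par}. Hence $\mathcal{T}\alpha$ has a non-zero component in this summand of \eqref{eq:mixed}, while $\alpha$ has none. So $\mathcal{T}$ is not a scalar, and $c=0$.
\end{proof}

\section{Howe correspondence in characteristic two}\label{sec:two}
In this section, we assume $p=2$.

\subsection{Jordan decomposition}
The next lemma adapts to $\oO(W)$ a standard argument for the Mackey formula (\cf \cite{BM}).

\begin{lem}\label{lem:indep}
Let $M=M_0\perp M_1$, let $\mathbf{S}$ be an $F$-stable maximal torus of $G(\bfM_0)$, and put $\mathbf{L}=\mathbf{S}\times G(\bfM_1)$. Then $R_{\mathbf{L},\bfU}$ is independent of the $\mathbf{S}$-stable maximal isotropic flag in $\bfM_0$ which defines $\bfU$.
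\end{lem}
\begin{proof}
We use induction on $\dim M$. We may replace $Y_\bfU$ by $\{x\in\mathbf{G}\mid x^{-1}F(x)\in F(\bfU)\}$, which maps onto it with affine spaces as fibres. By \cite[Theorem 3.2]{DL}, the Lefschetz number of $(g,l)\in\mathbf{G}^F\times\mathbf{L}^F$ is that of its unipotent part on the fixed locus of its semisimple part $(s,t)$. By Lang's theorem this locus is empty unless $s$ and $t$ are conjugate in $\mathbf{G}^F$, so we may assume $s=t$. The locus is then the analogous variety for the centralizer of $t$.

This centralizer is the product of $G(\bfM^t)$ and general linear groups. For the latter the choice of $\bfU$ is irrelevant, because all class functions on their Levi subgroups are uniform. For $G(\bfM^t)$ it is irrelevant by induction, if $t\neq1$. So the Lefschetz numbers for two flags agree unless $l$ is unipotent.

It follows that the difference of the two inductions of $\theta\boxtimes\pi$, with $\pi$ irreducible, is independent of the character $\theta$ of $\mathbf{S}^F$. Its constituents have the multiset $\sfs(\pi)$ if $\theta=1$, and a larger multiset otherwise. Hence it vanishes if $\mathbf{S}^F\neq1$. If $\mathbf{S}^F=1$, then $q=2$ and $\mathbf{S}$ is split. In this case the two flags are rational and conjugate under $G(M_0)$, which centralizes $\mathbf{L}^F$.
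\end{proof}

Let $\sfs$ be a finite multiset in $\bF^\times\setminus\{1\}$ which is stable under $t\mapsto t^q$ and $t\mapsto t^{-1}$. To an orbit of these two maps with $2d$ elements and multiplicity $a$, we attach $\oU_a(\bF_{q^d})$ if its elements satisfy $t^{q^d+1}=1$, and $\GL_a(\bF_{q^d})$ otherwise. Let $\mathbf{C}$ be the reductive group over $\bF_q$ given by the product of these factors. Let $\epsilon_\sfs$ be the product of the signs $(-1)^a$ over the unitary factors.

The group $G(M)$ has irreducible representations with multiset $\sfs$ if and only if $M=M_0\perp M_1$ with $\dim M_0=|\sfs|$, where $M_0$ has type $\epsilon_\sfs$ if $M=W$. Since $p=2$, the centralizer of a corresponding parameter $s$ is a Levi subgroup, dual to the identity component of $\mathbf{L}=\mathbf{C}\times G(\bfM_1)$. We regard $s$ as a central element of the dual group of $\mathbf{C}$, and choose it in the same way for $V$ and $W$. Let $\mathcal{E}_\sfs$ be its Lusztig series in $\mathbf{C}^F$. It consists of the unipotent representations twisted by a linear character $\hat{s}$.

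\begin{lem}\label{lem:Jordan}
For $\tau\in\mathcal{E}_\sfs$ and an irreducible unipotent representation $\pi$ of $G(M_1)$, the virtual representation $R_{\mathbf{L},\bfU}(\tau\boxtimes\pi)$ is, up to a sign independent of $\tau$ and $\pi$, an irreducible representation $J(\tau,\pi)$. The map $J$ is a bijection onto the set of irreducible representations of $G(M)$ with multiset $\sfs$. The same holds for $(\tau,\pi)\mapsto J(\tau^\vee,\pi)$.
\end{lem}
\begin{proof}
For the identity components, Lusztig induction gives a bijection $J^\circ$ between the series of $s$ \cite[Theorem 13.25]{DM91}, and only the cohomology in degree $\dim Y_\bfU$ contributes \cite[\S11]{BR}. This settles $M=V$.

Let $M=W$. If $W_1=0\neq W$, there are two $\SO$-classes of parameters with multiset $\sfs$. They are exchanged by $\oO(W)$, and $J=\Ind J^\circ$ is the required bijection.

If $W_1\neq0$, the concentration in one degree shows that $J(\tau,\pi)$ is an actual representation. Its restriction is $J^\circ(\tau,\pi|_{\SO(W_1)})$. If $\pi|_{\SO(W_1)}$ is irreducible, then $J(\tau,\pi)$ and $J(\tau,\pi\otimes\sgn)$ are the two extensions of this restriction. Otherwise $\pi=\Ind\pi^\circ$, and $J(\tau,\pi)=\Ind J^\circ(\tau,\pi^\circ)$ is irreducible because its restriction is multiplicity free. The bijectivity follows from Clifford theory. For the last assertion, replace $s$ by $s^{-1}$.
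\end{proof}

\subsection{Decomposition of the Weil representation}
We extend $J$ additively in the second variable. Let $\sgn_\sfs$ be $\sgn$ if $\epsilon_\sfs=-1$ and the trivial character otherwise.

\begin{thm}\label{thm:full}
Let $J(\tau,\pi)$ be an irreducible representation of $\Sp(V)$ with multiset $\sfs$. Let $W_1$ be the quadratic space of dimension $2m-|\sfs|$ and type $\epsilon\epsilon_\sfs$. Then
\[
 \Theta_{V,W}(J(\tau,\pi))=J\bigl(\tau^\vee,\ \sgn_\sfs\otimes\Theta_{V_1,W_1}(\pi)\bigr),
\]
where $\Theta_{V_1,W_1}(\pi)$ is given by Theorem \ref{thm:unip}. If $W_1$ does not exist, the left hand side is zero. In particular, $\omega_{V,W}$ is multiplicity free as a representation of $\Sp(V)\times\oO(W)$.
\end{thm}
\begin{proof}
The character $\tau$ is uniform, so $\tau=\sum_{\mathbf{S}}c_{\mathbf{S}}R_{\mathbf{S}}^{\mathbf{C}}(\hat{s})$, where $\mathbf{S}$ runs over $F$-stable maximal tori of $\mathbf{C}$. Such a torus has the same weights on $\bfV_0$ and on $\bfW_0$. Their orbits under $F$ and $-1$ give a decomposition $\mathbf{S}^F=\prod_{i=1}^rT_{d_i}^{\epsilon_i}$ with $\prod_i\epsilon_i=\epsilon_\sfs$. The components $\theta_i$ of $\hat{s}$ are all non-trivial, since $1\notin\sfs$.

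By transitivity and Lemma \ref{lem:indep}, we have
\[
 J(\tau,\pi)=\pm\sum_{\mathbf{S}}c_{\mathbf{S}}R_{\theta_1}\cdots R_{\theta_r}(\pi),\qquad
 J(\tau^\vee,\pi')=\pm\sum_{\mathbf{S}}c_{\mathbf{S}}R_{\theta_1^{-1}}\cdots R_{\theta_r^{-1}}(\pi')
\]
for every sum $\pi'$ of unipotent representations of $\oO(W_1)$. Applying Theorem B $r$ times, we obtain
\[
 \Theta_{V,W}R_{\theta_1}\cdots R_{\theta_r}(\pi)=\epsilon_\sfs\,R_{\theta_1^{-1}}\cdots R_{\theta_r^{-1}}\bigl(\sgn_\sfs\otimes\Theta_{V_1,W_1}(\pi)\bigr),
\]
or zero if $W_1$ does not exist. The constituents of $\Theta_{V_1,W_1}(\pi)$ are unipotent by Corollary \ref{cor:series}. Hence the formula holds up to sign, and the sign is positive because both sides are actual representations. The last assertion follows from Theorem \ref{thm:unip} and Lemma \ref{lem:Jordan}.
\end{proof}

Corollary \ref{cor:series}, Theorem \ref{thm:unip} and Theorem \ref{thm:full} together give Theorem C.

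\end{document}
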